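# Optimal Anonymized Histograms in the Pan-Private Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to a constant factor, the optimal $\ell_1$-error for releasing the anonymized histogram of $n$ items under pan-privacy, for every $n$, every $\varepsilon\le1$, and every domain of size at least $n$. For $n\ge\varepsilon^{-6}$ the answer is $\Theta(\sqrt n/\varepsilon^2+\sqrt{n\log n}/\varepsilon^{3/2})$. For smaller $n$ it is $\Theta(\min\{n,\,n^{3/4}/\sqrt\varepsilon\})$. In particular, the error $O_\varepsilon(\sqrt n)$ of the central model is unattainable. We also show that the optimal error of robust shuffle protocols is $\Theta_\varepsilon(\sqrt{n\log n})$.

## 1 Introduction

The *histogram* of a dataset $z_1,\dots,z_n\in[D]$ lists the counts $h_j=|\{i:z_i=j\}|$. Sorting the counts in nonincreasing order discards the item labels and gives the *anonymized histogram* $\mathbf n$. Degree sequences and password frequency lists are standard examples [HRMS10, BDB16]. We seek a differentially private (DP) anonymized histogram $\hat{\mathbf n}$ with small *error*, meaning the maximum of $\mathbb E\|\hat{\mathbf n}-\mathbf n\|_1$ over datasets.

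For fixed $\varepsilon$, the optimal error is $\Theta(\sqrt n)$ in the central model [BDB16, Sur19, Man22] and $\Theta(n)$ in the noninteractive local model [CGKM21]. Ghazi, Kamath, Kumar, and Manurangsi [GKKM22] studied the pan-private and shuffle models, which lie in between. Their main theorem post-processes a discrete Laplace-noised histogram to obtain error $O(\sqrt{(n+D)\log n}/\varepsilon^{2.5})$. With a uniformly random hash function, they obtain
$$O\big(\sqrt n\,(\log n)^{3/4}/\varepsilon^{2.5}\big)$$
for every $D$. These bounds use a weak form of pan-privacy. Under the original, strong form, their exponent $2.5$ becomes $4.5$. They asked whether the powers of $\varepsilon$ and $\log n$ are necessary, and whether pairwise independent hashing suffices. To our knowledge, no lower bound growing faster than $\sqrt n$ was known in the pan-private model.

We answer these questions for the $\ell_1$-error under pan-privacy.

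### 1.1 Our Results

Throughout, $n\ge2$ and $0<\varepsilon\le1$. Define
$$
\mathcal E(n,\varepsilon)=\begin{cases}
n & \text{if } n\le\varepsilon^{-2},\\[2pt]
n^{3/4}/\sqrt\varepsilon & \text{if } \varepsilon^{-2}<n<\varepsilon^{-6},\\[2pt]
\sqrt n/\varepsilon^{2}+\sqrt{n\log n}/\varepsilon^{3/2} & \text{if } n\ge\varepsilon^{-6}.
\end{cases}
$$

**Theorem 1.** *For every $D$, there is a strongly $\varepsilon$-pan-private algorithm with error $O(\mathcal E(n,\varepsilon))$. Conversely, if $D\ge n$ and $\delta\le10^{-8}\varepsilon^4$, every weakly $(\varepsilon,\delta)$-pan-private algorithm has error $\Omega(\mathcal E(n,\varepsilon))$.*

The constants are absolute, and the algorithm needs only pairwise independent hashing. Taking $D=n$ shows that no post-processing can remove the factor $\sqrt{\log n}$ from the main theorem of [GKKM22]. Since anonymized histograms are integer vectors, the lower bound also holds for the $\ell_2^2$-error.

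A shuffle protocol is *$\gamma$-robust* if it stays private whenever at least $\gamma n$ users take part.

**Theorem 2.** *Fix $\gamma\in(0,1]$. For every $D$ and every $\delta>0$, there is a $\gamma$-robust $(\varepsilon,\delta)$-DP shuffle protocol with error*
$$O_\gamma\Big(\varepsilon^{-(1/\gamma-1)}\big(\sqrt n/\varepsilon^{2}+\sqrt{n\log n}/\varepsilon^{3/2}\big)\Big).$$
*If $\gamma<1$, $D\ge n$, and $\delta\le10^{-8}\varepsilon^4$, every such protocol has error $\Omega_\gamma(\mathcal E(n,\varepsilon))$.*

This settles the dependence on $n$. For $n\ge\varepsilon^{-6}$, the two bounds differ by a factor $O_\gamma(\varepsilon^{-(1/\gamma-1)})$.

### 1.2 Overview of Techniques

Following [GKKM22], we estimate the *cumulative prevalence* $\varphi_{\ge r}=|\{j:h_j\ge r\}|$ for each $r\in[n]$.

**Noisy shift registers.** For each item we store a noisy unary encoding of its count. This can be updated without knowing the count, by shifting it one step. A separate noisy counter tells us which $O(1/\varepsilon)$ cells to read. Together they estimate $\mathbf 1[h_j\ge r]$ with variance $O(\varepsilon^{-2})$ for $h_j$ near $r$, whereas the counter alone gives $O(\varepsilon^{-3})$. For small $n$, we use coarser encodings for larger counts.

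**Accumulating differences.** We keep a private running total of the *changes* in these estimates. Items that never appear then contribute no noise, which removes the dependence on $D$. The total has low sensitivity, which gives strong pan-privacy at no asymptotic cost.

**Lower bound.** The first part of the stream contains $x_j$ copies of item $j$. The second contains $y_j\in\{0,1\}$ more, with $y_j$ slightly correlated with $x_j$. An accurate output reveals the signs of these correlations. They are hard to learn because $x$ is available only through a private state. Spreading the items over many ranges of counts yields the logarithm.

### 1.3 Other Related Work

Wu and Pagh [WP24] reconstruct the non-cumulative prevalences from a noisy histogram and prove a lower bound for updatable sketches. Their loss differs from ours. Hillebrand et al. [HIPS26] extend the unbiased estimator of [GKKM22] to general functions. They also show that it has minimum variance among unbiased estimators based on discrete Laplace noise, which is one reason to store something else. Bitansky et al. [BEGI25] show that a shuffler can emulate any central mechanism when all users follow the protocol. For this reason we study robust protocols, as defined by Balcer et al. [BCJM21].

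Several ingredients come from earlier work. Per-item noisy states go back to [DNPRY10], and randomized bit-vector encodings are standard in local DP [EPK14]. Lemma 4 refines a Cauchy–Schwarz argument of [GKKM22], and Lemma 8 extends their use of memorylessness. Our lower bound uses Assouad's method. Its information bound is in the spirit of those for two-party DP [MMPRTV10], local DP [DJW18], and correlation estimation [HLPS19]. Treating the messages of some users as a private state is due to [BCJM21].

## 2 Differential Privacy

Datasets in $[D]^n$ are *neighbors* if they differ in one position. A mechanism $\mathcal M$ is $(\varepsilon,\delta)$-DP if $\Pr[\mathcal M(z)\in A]\le e^\varepsilon\Pr[\mathcal M(z')\in A]+\delta$ for all neighbors $z,z'$ and all events $A$. We omit $\delta$ when it is zero. We freely use post-processing, composition, group privacy, and the Laplace mechanism. The length $n$ is public.

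**Pan-privacy [DNPRY10, AJM20].** An online algorithm updates a state after each element and computes its output from the final state, possibly using fresh randomness at each step. It is *weakly* pan-private if, for every $t$, the state at time $t$ is DP. It is *strongly* pan-private if, for every $t$, that state and the output are jointly DP.

**Robust shuffle DP [BCJM21].** Each user sends randomized messages, and an analyzer sees all messages in random order. Public randomness is allowed. The protocol is $\gamma$-robust $(\varepsilon,\delta)$-DP if the shuffled messages of any set of at least $\gamma n$ users are $(\varepsilon,\delta)$-DP. Error is measured when all users take part.

**Noise and prevalence.** The distribution $\mathrm{DLap}(p)$ has mass $\frac{1-p}{1+p}p^{|t|}$ at $t\in\mathbb Z$. A sample $\xi$ satisfies $\Pr[\xi\ge x]\le p^x$ for every real $x$. We pad anonymized histograms with zeros when comparing them.

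**Observation 3** (see [GKKM22]). *The $\ell_1$-distance between two anonymized histograms equals the $\ell_1$-distance between their cumulative prevalences. Given real estimates $\hat\varphi_{\ge1},\dots,\hat\varphi_{\ge n}$, let $\hat{\mathbf n}$ be the anonymized histogram with entries at most $n$ whose cumulative prevalence is nearest to them. Then $\|\hat{\mathbf n}-\mathbf n\|_1\le2\sum_{r\le n}|\hat\varphi_{\ge r}-\varphi_{\ge r}|$.*

The next lemma is used in both upper bounds.

**Lemma 4.** *If $0<\eta\le1$ and $h_1,\dots,h_m$ are nonnegative integers with sum at most $n$, then*
$$\sum_{r=1}^n\Big(\sum_{j=1}^m e^{-\eta|h_j-r|}\Big)^{1/2}=O\Big(\frac{\sqrt m}{\eta}+\sqrt{\frac{n\log n}{\eta}}\Big).$$

*Proof.* The terms with $h_j\le1/\eta$ sum to at most $me^{1-\eta r}$, so they contribute $O(\sqrt m/\eta)$. Let $V_r$ be the sum of the other terms. For $h_j>1/\eta$,
$$\sum_{r\ge1}re^{-\eta|h_j-r|}\le\sum_{t\in\mathbb Z}(h_j+|t|)e^{-\eta|t|}=O(h_j/\eta).$$
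Hence $\sum_{r\le n}\sqrt{V_r}\le(\sum_{r\le n}1/r)^{1/2}(\sum_r rV_r)^{1/2}=O(\sqrt{n\log n/\eta})$. ∎

## 3 Pan-Private Estimation via Shift Registers

This section proves the upper bound of Theorem 1.

**Theorem 5.** *There is a strongly $\varepsilon$-pan-private algorithm with error $O(\mathcal E(n,\varepsilon))$.*

If $n\le\varepsilon^{-2}$, we output the zero histogram. So assume $n>\varepsilon^{-2}$.

We may also assume $D\le n^2$. Otherwise, apply a pairwise independent hash function into $n^2$ buckets. This changes the anonymized histogram by at most twice the total count of the present items that collide with another present item. Each present item does so with probability at most $1/n$, so the expected change is at most $2$.

### 3.1 Building Blocks

A *register* is a random element $W$ of a space equipped with a bijection $\tau$, called the *shift*. It is *$\eta$-smooth* if the laws of $W$ and $\tau W$ are within a factor $e^\eta$ on every event. The same then holds for $\tau^hW$ and $\tau^{h+1}W$. A *readout* with sensitivity $\Delta$ is a vector-valued map $G$ with $\|G(\tau w)-G(w)\|_1\le\Delta$ for all $w$.

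> **Algorithm 1: Accumulator for an $\eta$-smooth register and a readout $G$.**
> 1. Set $Z_j\leftarrow W_j$ for independent copies $W_1,\dots,W_D$ of $W$. Initialize $A$ with independent Laplace entries of scale $\Delta/\eta$.
> 2. When item $j$ arrives, set $A\leftarrow A+G(\tau Z_j)-G(Z_j)$ and then $Z_j\leftarrow\tau Z_j$.
> 3. Output $A$ plus fresh Laplace noise of the same scale.

The state is $(Z_1,\dots,Z_D,A)$. By telescoping, the output is
$$\sum_j\big(G(\tau^{h_j}W_j)-G(W_j)\big)+L+L',\tag{1}$$
where $L$ and $L'$ are the two Laplace vectors.

**Lemma 6.** *Algorithm 1 is strongly $4\eta$-pan-private.*

*Proof.* Fix a time $t$ and two neighbors that differ at position $i$.

Suppose $i\le t$, and let $a$ be the histogram of the first $t$ elements. At most two entries of $a$ change, each by one. So the law of $Z=(\tau^{a_j}W_j)_j$ changes by a factor of at most $e^{2\eta}$. Given $Z$, we have
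$$A=L+\sum_j\big(G(Z_j)-G(\tau^{-a_j}Z_j)\big).$$
The sum changes by at most $2\Delta$ in $\ell_1$, which costs another factor $e^{2\eta}$. The output is a randomized function of the state and the common suffix.

Suppose $i>t$, and let $a$ be the histogram of the suffix. The state has the same law on both inputs. Given the state, the output is $A+\sum_j(G(\tau^{a_j}Z_j)-G(Z_j))+L'$. The sum again changes by at most $2\Delta$, which costs a factor $e^{2\eta}$. ∎

**Tapes.** For an integer $s\ge1$, let $\rho(t)$ be $0$ for $t\le-s$, $1$ for $t\ge0$, and linear in between. The *tape with spacing $s$ and bias $\beta\le1/2$* is the following register.

- Choose a lattice $o+s\mathbb Z$, with $o$ uniform in $\{0,\dots,s-1\}$.
- At each lattice point $x$, place an independent sign $W(x)\in\{\pm1\}$ with mean $\beta\rho(-x)$.
- Extend $W$ to $\mathbb Z$ by linear interpolation.

The shift moves the lattice and its signs one step to the right. Thus $\tau^hW$ has a uniformly random lattice, and its signs have means $\beta\rho(h-x)$. For $s=1$ these means are $\beta\,\mathbf 1[h\ge x]$.

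The tape is $(2\beta/s)$-smooth. Indeed, given the lattice, the laws of $W$ and $\tau W$ differ at exactly one sign, where $\rho$ changes by $1/s$. The derivative of $\log(1\pm\beta\rho)$ in $\rho$ is at most $2\beta$ in absolute value.

Infinite tapes are only a convenience. An implementation stores a fixed interval containing $0$ and all cells that $G$ reads. A sign entering this interval from the left has mean $\beta$ whatever the count, so it can be sampled on entry. The stored state is then a function of the state analyzed in Lemma 6.

**Large counts.** These are handled by a histogram that is noised twice, as in the appendix of [GKKM22].

**Lemma 7.** *If $D\le n^2$ and $\varepsilon R\ge n^{1/48}$, there is a strongly $(\varepsilon/2)$-pan-private algorithm with*
$$\sum_{R<r\le n}\mathbb E|\hat\varphi_{\ge r}-\varphi_{\ge r}|=O\Big(\frac{n}{\varepsilon R}+\frac1\varepsilon\Big).$$

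*Proof.* Start a counter for each item with $\mathrm{DLap}(e^{-\varepsilon/4})$ noise, and add fresh noise of the same kind at the end. Privacy follows from the same two cases as in Lemma 6. Let $\zeta_j$ be the total noise on item $j$, and set $\hat\varphi_{\ge r}=|\{j:h_j+\zeta_j\ge r\}|$.

At most $2n/R$ items have $h_j>R/2$. Each contributes at most $\mathbb E|\zeta_j|=O(1/\varepsilon)$. Every other item contributes at most $\sum_{r>R}\Pr[\zeta_j\ge r-R/2]=O(e^{-\varepsilon R/16}/\varepsilon)$. Finally, $n^2e^{-\varepsilon R/16}=O(1)$. ∎

### 3.2 The Case $n\ge\varepsilon^{-6}$

Set $\eta=\varepsilon/24$, $p=e^{-\eta}$, $k=\lceil1/\eta\rceil$, and $R=\lceil\varepsilon\sqrt n\rceil$. Note that $e^{-2}\le p^k\le e^{-1}$.

The register $W$ consists of a counter $\xi\sim\mathrm{DLap}(p)$ and an independent tape with spacing $1$ and bias $\eta$. The shift increments the counter and shifts the tape, so $W$ is $3\eta$-smooth. For $r\in[R]$, define
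$$G_r(c,Z)=\mathbf 1[c\ge r]+u(c-r)\Big(\frac{Z(r)}{\eta}-\mathbf 1[c\ge r]\Big),\qquad u(t)=\frac{\mathbf 1[-k\le t<k]}{1-p^k}.$$
We have $|G_r|=O(1/\eta)$, and $G_r=\mathbf 1[c\ge r]$ whenever $|c-r|>k$. A shift therefore changes $O(k)$ coordinates, and the sensitivity is $\Delta=O(\eta^{-2})$.

**Lemma 8.** *For every $h\ge0$ and $r\in[R]$,*
$$\mathbb E\,G_r(\tau^hW)=\mathbf 1[h\ge r]\qquad\text{and}\qquad\operatorname{Var}G_r(\tau^hW)=O(\eta^{-2}p^{|h-r|}).$$

*Proof.* Write $(c,Z)=\tau^hW$, $I=\mathbf 1[h\ge r]$, and $J=\mathbf 1[c\ge r]$. Then
$$G_r-I=(1-u(c-r))(J-I)+u(c-r)\big(Z(r)/\eta-I\big).$$
The second term has mean zero, since $Z$ is independent of $c$ and $\mathbb EZ(r)=\eta I$.

For the first term, condition on $J\ne I$. If $h<r$, then $c-r$ is geometric, with mass $(1-p)p^t$ at $t\ge0$. If $h\ge r$, the same is true of $r-1-c$. In both cases $-k\le c-r<k$ with conditional probability $1-p^k$. So $u(c-r)$ has conditional mean $1$, and the first term also has mean zero.

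Finally, $G_r-I$ vanishes unless $J\ne I$ or $|c-r|\le k$. Either event forces $|\xi|\ge|h-r|-k$, which has probability at most $2e^2p^{|h-r|}$. Since $|G_r-I|=O(1/\eta)$, the variance bound follows. ∎

*Proof of Theorem 5 for $n\ge\varepsilon^{-6}$.* For $r\le R$, let $\hat\varphi_{\ge r}$ be coordinate $r$ of the output of Algorithm 1. For $r>R$, use Lemma 7, which applies because $\varepsilon R\ge\varepsilon^2\sqrt n\ge n^{1/6}$. The total privacy parameter is $12\eta+\varepsilon/2=\varepsilon$.

By Lemma 8, coordinate $r$ of (1) has mean $\varphi_{\ge r}$. Items with $h_j=0$ contribute exactly zero to (1). So the sum over items has variance
$$O(\eta^{-2})\sum_{j:h_j\ge1}\big(p^{|h_j-r|}+p^r\big).$$
Apply Lemma 4 to the nonzero counts together with equally many zeros, so that $m\le2n$. Adding the Laplace noise and the bound of Lemma 7 gives
$$\sum_{r\le n}\mathbb E|\hat\varphi_{\ge r}-\varphi_{\ge r}|=O\Big(\frac{\sqrt n}{\varepsilon^2}+\frac{\sqrt{n\log n}}{\varepsilon^{3/2}}+\frac R{\varepsilon^3}+\frac n{\varepsilon R}+\frac1\varepsilon\Big).$$
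The last three terms are $O(\sqrt n/\varepsilon^2)$. Observation 3 completes the proof. ∎

### 3.3 The Case $\varepsilon^{-2}<n<\varepsilon^{-6}$

Let $K=(\varepsilon\sqrt n)^{1/2}>1$. Then
$$\mathcal E(n,\varepsilon)=n/K,\qquad \sqrt n/\varepsilon=n/K^2,\qquad 1/\varepsilon^2=n/K^4.\tag{2}$$
For each $s\in\{1,2,4,\dots\}$ with $s\le1/\varepsilon$, set
$$\eta_s=\frac{\varepsilon s^{-1/8}}{100},\qquad\beta_s=\frac{s\eta_s}2,\qquad R_s=\lceil16Ks^{9/8}\rceil.$$
Put $R_{1/2}=0$. Scale $s$ is responsible for the thresholds $r\in(R_{s/2},R_s]$. For such $r$, write $\bar r=s\lceil r/s\rceil$.

> **Algorithm 2: Multiscale estimator.**
> 1. For each $s$, run Algorithm 1 on the tape with spacing $s$ and bias $\beta_s$, which is $\eta_s$-smooth. The readout has one coordinate $Z(\bar r)/\beta_s$ for each distinct value of $\bar r$.
> 2. For $r\in(R_{s/2},R_s]$, let $\hat\varphi_{\ge r}$ be coordinate $\bar r$ of the output at scale $s$.
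> 3. For $r>R:=\max_sR_s$, use Lemma 7.

*Proof of Theorem 5 for $\varepsilon^{-2}<n<\varepsilon^{-6}$.* Since $\sum_ss^{-1/8}<12.5$, the privacy parameter is $4\sum_s\eta_s+\varepsilon/2\le\varepsilon$. The largest scale exceeds $1/(2\varepsilon)$, so $\varepsilon R\ge K\varepsilon^{-1/8}\ge\max\{K,n^{1/48}\}$. By Lemma 7 and (2), the thresholds $r>R$ contribute $O(n/K)$.

Now fix a scale $s$. We bound three contributions, each summed over $r\in(R_{s/2},R_s]$.

*Bias.* The mean of $(\tau^hW)(\bar r)/\beta_s$ is an average of values $\rho(h-x)$ with $|x-\bar r|\le s-1$. It lies in $[0,1]$, equals $1$ if $h\ge r+2s-2$, and equals $0$ if $h\le r-2s+1$. So there is no bias when $s=1$.

For $s\ge2$ we have $R_{s/2}\ge8s$, so the subtracted terms $G(W_j)$ in (1) have mean zero. Item $j$ contributes a bias of at most $1$ to each of fewer than $4s$ thresholds, and it does so only if $h_j\ge R_{s/2}/2$. The total bias is therefore at most
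$$8sn/R_{s/2}=O(s^{-1/8}n/K).$$

*Tape noise.* A tape is bounded by $1$ and is $(2/s)$-Lipschitz. Hence
$$|W(\bar r-h)-W(\bar r)|^2\le4\min\{1,h/s\}^2\le4h/s.$$
Each coordinate of the sum in (1) thus has variance at most $4n/(s\beta_s^2)=16n/(s^3\eta_s^2)$. By (2), the total contribution is at most
$$R_s\cdot\frac{4\sqrt n}{s^{3/2}\eta_s}=O\Big(s^{-1/4}\frac{K\sqrt n}\varepsilon\Big)=O(s^{-1/4}n/K).$$

*Laplace noise.* The readout has $O(Ks^{1/8})$ coordinates, and a shift changes each by at most $2/(s\beta_s)$. So $\Delta=O(Ks^{1/8}/(s^2\eta_s))$. The total contribution is
$$O(R_s\Delta/\eta_s)=O(s^{-1/2}K^2/\varepsilon^2)=O(s^{-1/2}n/K^2).$$

All three bounds sum to $O(n/K)$ over the scales. Observation 3 completes the proof. ∎

## 4 Lower Bound via Hidden Correlations

Fix $\gamma\in[1/2,1)$, and let $n_1=\lceil\gamma n\rceil$ and $N=n-n_1\le n_1$. Call an algorithm *two-phase* if it first computes an $(\varepsilon,\delta)$-DP summary $S$ of the first $n_1$ elements, and then computes its output from $S$, the last $N$ elements, and fresh randomness.

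A weakly pan-private algorithm is two-phase with $\gamma=1/2$, where $S$ is its state. A $\gamma$-robust shuffle protocol is two-phase, where $S$ consists of the public randomness and the shuffled messages of the first $n_1$ users. Robustness for $\gamma<1/2$ implies robustness for $\gamma=1/2$. So the next theorem gives the lower bounds in Theorems 1 and 2.

**Theorem 9.** *If $D\ge n$ and $\delta\le10^{-8}\varepsilon^4$, every two-phase algorithm has error $\Omega_\gamma(\mathcal E(n,\varepsilon))$.*

We derive it from the following lemma by choosing the parameters in two ways. Write $q_0=10^{-8}$.

**Lemma 10.** *Let $D\ge n$. Let $T$ be an integer with $1\le T\le1/\varepsilon$, let $0<q\le q_0/T$, and suppose $\delta\le q\varepsilon^2$. Let $(a_b,M_b)$ be finitely many pairs of nonnegative integers such that the intervals $[a_b,a_b+2T+1]$ are disjoint, $M_bq\ge64$ for every $b$, and*
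$$\sum_bM_b(a_b+1+3qT^2)\le N/8.\tag{3}$$
*Then every two-phase algorithm has error at least*
$$\frac T{16}\sum_b\min\Big\{M_bq,\ \frac{\sqrt{M_b}}{400\varepsilon}\Big\}.$$

Privacy enters the proof only through the following bound.

**Lemma 11** (Proof in Appendix A). *Let $f_0,\dots,f_{v+1}$ be probability densities, where $1\le v\le2/\varepsilon$. Suppose consecutive densities satisfy the $(\varepsilon,\delta)$-DP inequalities in both directions. Let $0<q'\le1/4$, suppose $\delta\le q'\varepsilon^2$, and put $f=(1-2q')f_0+q'(f_v+f_{v+1})$. Then $\int(f_v-f_{v+1})^2/f\le1000\varepsilon^2$.*

*Proof of Lemma 10.*

**The input distribution.** Reserve a block of $M_b$ items for each $b$, and one padding item $\bot$. This is possible by (3). Draw independent uniform signs $\sigma_{b,t}$ for $t\in[T]$, and set
$$\lambda_b=\min\Big\{1,\ \frac1{400q\varepsilon\sqrt{M_b}}\Big\}.$$
Given the signs, draw $(x_j,y_j)$ independently for each item $j$ of each block $b$. The count $x_j$ takes each of the values $a_b+1,\dots,a_b+2T$ with probability $q$, and otherwise equals $a_b$. The bit $y_j$ satisfies
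$$\Pr[y_j=1\mid x_j]=\begin{cases}1/2&\text{if }x_j=a_b,\\(1+\sigma_{b,t}\lambda_b)/2&\text{if }x_j=a_b+2t-1,\\(1-\sigma_{b,t}\lambda_b)/2&\text{if }x_j=a_b+2t.\end{cases}$$

To form the first phase, list $x_j$ copies of each item $j$ in turn, followed by copies of $\bot$. Keep the first $n_1$ entries and permute them uniformly. The second phase contains $y_j$ copies of each $j$, padded with $\bot$ to length $N$.

Changing one $x_j$ by one replaces at most one element of the first-phase multiset. The two random orderings can then be coupled to differ in at most one position. Hence $S$ is $(\varepsilon,\delta)$-DP under such changes.

**Each sign is hard to guess.** Fix $(b,t)$ and drop these subscripts from $a,M,\lambda,\sigma$. Let $U$ be the set of items in block $b$ with $x_j-a\in\{0,2t-1,2t\}$. Condition on $U$, on all other signs, and on $(x_j,y_j)$ for all $j\notin U$. This information is independent of $\sigma$.

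Given also $\sigma$, the pairs $(x_j,y_j)$ for $j\in U$ are i.i.d. Each $x_j-a$ equals each of $2t-1$ and $2t$ with probability
$$q'=\frac q{1-(2T-2)q}\in[q,2q].$$
Define $\psi(a+2t-1)=1$, $\psi(a+2t)=-1$, and $\psi(a)=0$. Then $\Pr[y_j=1\mid x_j]=(1+\sigma\lambda\psi(x_j))/2$.

Let $P_\sigma$ be the law of $(S,y_U)$. For either sign, $y_U$ is uniform and $S$ has the same marginal law. So the product $P_*$ of the two marginals does not depend on $\sigma$. Write $x_{-j}$ for all counts other than $x_j$. With information measured in nats and $\sigma$ fixed,
$$\mathrm{KL}(P_\sigma\|P_*)=I(S;y_U)\le\sum_{j\in U}I(S,y_{<j};y_j)\le\sum_{j\in U}I(S,x_{-j};y_j).$$
The first inequality follows from the chain rule. The second holds because $y_{<j}$ is generated from $x_{-j}$ with independent randomness.

Put $m_j=\mathbb E[\psi(x_j)\mid S,x_{-j}]$. Given $(S,x_{-j})$, the bit $y_j$ has mean $(1+\sigma\lambda m_j)/2$. Since KL divergence is at most $\chi^2$ divergence, $I(S,x_{-j};y_j)\le\lambda^2\,\mathbb Em_j^2$.

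Fix $x_{-j}$, and let $f_i$ be the density of $S$ when $x_j=a+i$, with respect to a common dominating measure. Take $v=2t-1$ and $f$ as in Lemma 11. Then $S$ has density $f$, and Bayes' rule gives $m_j=q'(f_v-f_{v+1})/f$. By Lemma 11, $\mathbb Em_j^2\le4000q^2\varepsilon^2$. Therefore
$$\mathrm{KL}(P_\sigma\|P_*)\le4000M\lambda^2q^2\varepsilon^2\le1/40.$$
By Pinsker's inequality, the total variation distance between $P_{+1}$ and $P_{-1}$ is at most $2/\sqrt{80}<1/4$. Under our conditioning, the output is a randomized function of $(S,y_U)$. So any guess of $\sigma$ made from the output is wrong with probability at least $3/8$. This remains true after averaging over the conditioning.

**An accurate output reveals the sign.** Let $r=a+2t$. Let $X$ count the items of block $b$ with $x_j+y_j=r$. Such an item has $(x_j,y_j)=(r-1,1)$ or $(r,0)$. So given $\sigma$, we have $X\sim\mathrm{Bin}(M,q(1+\sigma\lambda))$. Set $d=Mq\lambda=\min\{Mq,\sqrt M/(400\varepsilon)\}$. By Chebyshev's inequality,
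$$\Pr\big[|X-(Mq+\sigma d)|\ge d/2\big]\le\frac{8Mq}{d^2}=\max\Big\{\frac8{Mq},\ 8\cdot400^2q\varepsilon^2\Big\}\le\frac18.$$

Let $\varphi_r$ and $\hat\varphi_r$ be the numbers of entries equal to $r$ in $\mathbf n$ and $\hat{\mathbf n}$. By (3) and Markov's inequality, $\sum_jx_j\le n_1$ with probability at least $7/8$. On this event $\varphi_r=X$. Indeed, the other blocks have counts in disjoint intervals, and $\bot$ appears at least $7N/8$ times, whereas $r\le a+2T\le M(a+3qT^2)\le N/8$.

Guess $\sigma=+1$ exactly when $\hat\varphi_r\ge Mq$. With probability at least $3/8-1/8-1/8$, the guess is wrong, $X$ is within $d/2$ of $Mq+\sigma d$, and $\varphi_r=X$. In that case $|\hat\varphi_r-\varphi_r|\ge d/2$. Hence $\mathbb E|\hat\varphi_r-\varphi_r|\ge d/16$.

Finally, $\varphi_r=\varphi_{\ge r}-\varphi_{\ge r+1}$, and the pairs $\{r,r+1\}$ are disjoint for different $(b,t)$. By Observation 3, $\|\hat{\mathbf n}-\mathbf n\|_1\ge\sum_{b,t}|\hat\varphi_{a_b+2t}-\varphi_{a_b+2t}|$. Taking expectations proves the lemma. ∎

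*Proof of Theorem 9.* Constants in this proof may depend on $\gamma$. The neighbors $(1,1,\dots,1)$ and $(2,1,\dots,1)$ have different anonymized histograms. By privacy, the algorithm is wrong on one of them with probability at least $(1-\delta)/(1+e)$. This handles bounded $n$, where $\mathcal E$ is bounded too. So assume $n$ is large, and hence $N=\Theta(n)$.

*One block.* Let $K=(\varepsilon\sqrt n)^{1/2}$, and take
$$T=\max\{1,\lfloor\min\{K,1/\varepsilon\}\rfloor\},\qquad q=q_0/T^2,\qquad a_1=0,\qquad M_1=\lfloor N/16\rfloor.$$
Then (3) holds, and $q\varepsilon^2\ge q_0\varepsilon^4\ge\delta$. Since $T^2\le\sqrt n$, we have $M_1q=\Omega(\sqrt n)$, which exceeds $64$. Lemma 10 gives error $\Omega(\min\{n/T,\ T\sqrt n/\varepsilon\})$. In the three ranges defining $\mathcal E$, this is $\Omega(n)$, $\Omega(n/K)$, and $\Omega(\sqrt n/\varepsilon^2)$, respectively.

*Many blocks.* It remains to obtain the logarithmic term when $n\ge\varepsilon^{-6}$. Let $m=\lceil n^{1/15}\rceil$ and $\Lambda=\sum_{b\le m}1/b=\Theta(\log n)$. For $b\in[m]$, take
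$$T=\lfloor1/\varepsilon\rfloor,\qquad q=q_0/T,\qquad a_b=4Tb,\qquad M_b=\Big\lfloor\frac N{48T\Lambda b^2}\Big\rfloor.$$
The intervals are disjoint and $q\varepsilon^2\ge\delta$. Condition (3) follows from $a_b+1+3qT^2\le6Tb$. Moreover,
$$M_bq^2\varepsilon^2=\Omega(\varepsilon^5n^{13/15}/\log n)=\Omega(n^{1/30}/\log n).$$
For large $n$ this gives both $M_bq\ge64$ and $M_bq\ge\sqrt{M_b}/\varepsilon$. Lemma 10 now gives error
$$\Omega\Big(\frac T\varepsilon\sum_{b\le m}\sqrt{M_b}\Big)=\Omega\Big(\frac{\sqrt{nT\Lambda}}{\varepsilon}\Big)=\Omega\Big(\frac{\sqrt{n\log n}}{\varepsilon^{3/2}}\Big).\qquad∎$$

## 5 Robust Shuffle Protocol

This section proves the upper bound of Theorem 2. Constants may depend on $\gamma$. We build the protocol from secure sums, so we replace the accumulator by hashing and the tape by a noisy phase.

**Hashing.** Hash the items uniformly at random into $B=5n$ buckets. Let $\varphi^{\rm red}_{\ge r}$ be the number of buckets with load at least $r$, and let $\Gamma(\mathbf n)=(\mathbb E\varphi^{\rm red}_{\ge r})_{r\le n}$. Lemma 14 of [GKKM22] states that, for $B>4n$ and anonymized histograms with total at most $n$,
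$$\|\mathbf n-\mathbf n'\|_1\le4\|\Gamma(\mathbf n)-\Gamma(\mathbf n')\|_1.\tag{4}$$
We sharpen their concentration bound by a factor of $\sqrt{\log n}$.

**Lemma 12.** $\mathbb E\|\varphi_\ge^{\rm red}-\Gamma(\mathbf n)\|_1=O(n\sqrt{\log n/B})$.

*Proof.* Fix the buckets of all items except $j$. Let $\ell$ be the load that these items place in the random bucket of $j$, so that $\mathbb E\ell\le n/B$. Then $\varphi^{\rm red}_{\ge r}$ is a constant plus $\mathbf 1[\ell<r\le\ell+h_j]$. Its conditional variance is thus at most the probability that $r$ lies in the symmetric difference of $(\ell,\ell+h_j]$ and $(0,h_j]$.

That set contains $2\min\{\ell,h_j\}$ integers, each at most $2\max\{\ell,h_j\}$, so its elements sum to at most $4\ell h_j$. By the Efron–Stein inequality,
$$\sum_rr\operatorname{Var}\varphi^{\rm red}_{\ge r}\le\sum_j4h_j\,n/B=4n^2/B.$$
Cauchy–Schwarz, as in Lemma 4, finishes the proof. ∎

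**Secure sums and divisible noise.** We use the following result of [IKOS06]; see also [BBGN20]. Suppose each of at most $n$ users splits an element of $\mathbb Z_Q$ into a sufficiently large number $O(\log(Qn/\delta'))$ of uniformly random additive shares. Then any two inputs with the same sum give shuffled shares within total variation distance $\delta'$.

For $a>0$, let $\mathrm{DLap}_a(p)$ be the difference of two independent negative binomial variables of shape $a$. Its moment generating function is
$$z\mapsto\Big(\frac{(1-p)^2}{(1-pe^z)(1-pe^{-z})}\Big)^a.\tag{5}$$
Shapes add under convolution, and $\mathrm{DLap}_1=\mathrm{DLap}$.

**The protocol.** Set $\eta=\varepsilon/4$, $p=e^{-\eta}$, and $Q=2n+1$. For each bucket $j$, publicly draw $\omega_j$ uniformly from $\{-n,\dots,n\}$. Put $\theta_j=2\pi\omega_j/Q$ and $\alpha_j=\min\{1,\eta/|\theta_j|\}$. Writing $\ell_j$ for the load of bucket $j$, the users compute two secure sums per bucket, with messages tagged by the sum they belong to.

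1. The first is $c_j=\ell_j+\zeta_j$. Each user adds $\mathrm{DLap}_{1/(\gamma n)}(p)$ noise.
2. The second is $v_j=\omega_j\ell_j+\nu_j\bmod Q$. Each user adds $\mathrm{DLap}_{1/(\gamma n)}(e^{-1/Q})$ noise. With probability $1-\alpha_j^{1/(\gamma n)}$, the user also adds a uniform element of $\mathbb Z_Q$.

The uniform noise generalizes the mod-2 noise of [BCJM21]. The first sums use a modulus large enough that some $c_j$ wraps around with probability at most $1/n$. Our output will have total $n$, so this event adds $O(1)$ to the error, and we ignore it.

**Privacy.** Consider any set of at least $\gamma n$ users. Up to further independent noise, their first sum carries $\mathrm{DLap}(p)$ noise, and their second carries noise with mass function $\mu=(1-\alpha_j)/Q+\alpha_jw$. Here $w$ is the mass function of $\mathrm{DLap}(e^{-1/Q})$ reduced modulo $Q$.

We have $w(x+t)\le e^{|t|/Q}w(x)$, and so $e^{-1/2}\le Qw\le e^{1/2}$. It follows that
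$$\frac{\mu(x\pm\omega_j)}{\mu(x)}\le1+e\,\alpha_j\big(e^{|\theta_j|/(2\pi)}-1\big)\le1+\alpha_j|\theta_j|\le e^\eta.$$
Changing one input affects at most four sums, so the sums are $4\eta$-DP. Taking $\delta'=\delta/(8B)$ in each of the $2B$ secure sums makes the messages $(\varepsilon,\delta)$-DP.

**Lemma 13** (Proof in Appendix B). *For each $r\in[n]$, there is a function of $(c_j,\omega_j,v_j)$ that, given the hash function, has mean $\mathbf 1[\ell_j\ge r]$ and variance $O(\eta^{-2/\gamma}p^{|\ell_j-r|/2})$.*

*Proof of the upper bound in Theorem 2.* Sum the estimators of Lemma 13 over the buckets to get $\hat\varphi^{\rm red}_{\ge r}$. The summands are independent given the hash function. By Lemma 4,
$$\mathbb E\|\hat\varphi^{\rm red}_\ge-\varphi^{\rm red}_\ge\|_1=O\Big(\varepsilon^{-1/\gamma}\Big(\frac{\sqrt n}\varepsilon+\sqrt{\frac{n\log n}\varepsilon}\Big)\Big).$$
Output the $\hat{\mathbf n}$ with total $n$ that minimizes $\|\Gamma(\hat{\mathbf n})-\hat\varphi^{\rm red}_\ge\|_1$. By (4) and the triangle inequality, $\|\hat{\mathbf n}-\mathbf n\|_1\le8\|\Gamma(\mathbf n)-\hat\varphi^{\rm red}_\ge\|_1$. The display above and Lemma 12 give the claimed bound. ∎

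## 6 Conclusions and Future Directions

Theorem 1 determines the pan-private $\ell_1$-error for $D\ge n$ and $\varepsilon\le1$. It shows that the weak and strong definitions have the same optimal error up to constants. We have not determined the optimal dependence on $D$ when $D\ll n$, the rate for large $\varepsilon$, or the optimal $\ell_2^2$-error.

For robust shuffle protocols, the exact dependence on $\varepsilon$ remains open. A gap of $\varepsilon^{-(1/\gamma-1)}$ remains for $n\ge\varepsilon^{-6}$, and we have no shuffle counterpart of Algorithm 2. Our shuffle protocol also still needs $\delta>0$ and a fully random hash function.

## A Missing Proof from Section 4

*Proof of Lemma 11.* The DP inequalities say that $\int(f_i-e^\varepsilon f_{i'})_+\le\delta$ whenever $|i-i'|=1$. Since $v\varepsilon\le2$, group privacy gives $\int(f_v-e^2f_0)_+\le ve^2\delta$. Using $e^\varepsilon-1\le2\varepsilon$, we have pointwise
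$$|f_v-f_{v+1}|\le2\varepsilon f_v+(f_{v+1}-e^\varepsilon f_v)_++(f_v-e^\varepsilon f_{v+1})_+,$$
$$2\varepsilon f_v\le15\varepsilon f_0+2\varepsilon(f_v-e^2f_0)_+.$$
So the excess $w=(|f_v-f_{v+1}|-15\varepsilon f_0)_+$ satisfies $\int w\le2\delta+4e^2\delta\le32\delta$.

We also have $f_0\le2f$ and $w\le f_v+f_{v+1}\le f/q'$. Hence
$$\frac{(f_v-f_{v+1})^2}f\le\frac{450\varepsilon^2f_0^2+2w^2}f\le900\varepsilon^2f_0+\frac{2w}{q'}.$$
The integral of the right side is at most $900\varepsilon^2+64\delta/q'\le1000\varepsilon^2$. ∎

## B Missing Proof from Section 5

*Proof of Lemma 13.* Drop the index $j$. The noise $\zeta$ has shape $1/\gamma$. Evaluating (5) at $z=\pm\eta/2$ gives $\mathbb Ep^{-|\zeta|/2}\le2^{1+1/\gamma}=O(1)$. For $t\in\mathbb Z$, define
$$d(t)=\mathbf 1[t\ge0]-\Pr[t+\zeta\ge0],\qquad u(t)=\mathbb E\,p^{|t+\zeta|/4},\qquad g(t)=\frac{d(t)}{u(t)}.$$

**Bounds on $g$.** Markov's inequality gives $|d(t)|\le\Pr[|\zeta|\ge|t|]=O(p^{|t|/2})$. Jensen's inequality gives $u(t)\ge p^{|t|/4}/\mathbb Ep^{-|\zeta|/4}=\Omega(p^{|t|/4})$. So $|g(t)|=O(p^{|t|/4})$ and $\|g\|_1=O(1/\eta)$.

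Next, $d(t+1)-d(t)=\mathbf 1[t=-1]-\Pr[\zeta=-t-1]$, and the ratio $u(t)/u(t+1)$ lies between $p^{1/4}$ and $p^{-1/4}$. Therefore
$$\sum_t|g(t+1)-g(t)|\le\sum_t\frac{|d(t+1)-d(t)|}{u(t+1)}+O(\eta)\|g\|_1=O\big(1+\mathbb Ep^{-|\zeta|/4}\big)=O(1).$$
Let $\hat g(\theta)=\sum_{|t|\le n}g(t)e^{-\mathrm i\theta t}$. The bound on $\|g\|_1$ and summation by parts give
$$|\hat g(\theta)|=O(\min\{1/\eta,\ 1/|\theta|\})=O(\alpha/\eta).$$

**The estimator.** With probability $\alpha^{1/\gamma}$, no user adds a uniform element. Evaluating (5) with parameter $e^{-1/Q}$ at $z=2\pi\mathrm i/Q$ gives
$$\kappa:=\mathbb E[e^{2\pi\mathrm i\nu/Q}\mid\omega]=\alpha^{1/\gamma}\Big(\frac{1-e^{-1/Q}}{|1-e^{(2\pi\mathrm i-1)/Q}|}\Big)^{2/\gamma}=\Omega(\alpha^{1/\gamma}).$$
Set
$$Y=\kappa^{-1}\operatorname{Re}\big(\hat g(\theta)\,e^{-\mathrm i\theta r}\,e^{2\pi\mathrm iv/Q}\big).$$
Since $|\ell-r|\le n$, Fourier inversion on $\mathbb Z_Q$ gives $\mathbb EY=g(\ell-r)$. Since $\alpha\ge\eta/\pi$, we have $|Y|=O(\alpha^{1-1/\gamma}/\eta)=O(\eta^{-1/\gamma})$.

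Our estimator is
$$\mathbf 1[c\ge r]+p^{|c-r|/4}\,Y.$$
The variables $c$ and $Y$ are independent, so its mean is $\Pr[c\ge r]+u(\ell-r)g(\ell-r)=\mathbf 1[\ell\ge r]$. Its variance is at most
$$2|d(\ell-r)|+O(\eta^{-2/\gamma})\,\mathbb Ep^{|\ell-r+\zeta|/2}=O(\eta^{-2/\gamma}p^{|\ell-r|/2}).\qquad∎$$
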